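\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\PGL{\mathrm{PGL}}
\def\Hom{\mathrm{Hom}}
\def\Ind{\mathrm{Ind}}
\def\ind{\mathrm{ind}}
\def\Nm{\mathrm{Nm}}
\def\As{\mathrm{As}}
\def\Gal{\mathrm{Gal}}
\def\Spec{\mathrm{Spec}}
\def\cA{\mathcal{A}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\fm{\mathfrak{m}}
\def\fp{\mathfrak{p}}

\begin{document}

\title{$\ell$-modular representations of $\SL_n(E)$: Galois periods and Prasad's multiplicity formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $E/F$ be a separable quadratic extension of non-archimedean local fields with residual characteristic $p$, and $k$ an algebraic closure of $\mathbb{F}_\ell$, where $\ell\neq p$. We bound the dimension of the space of $\SL_n(F)$-invariant linear forms on any irreducible $k$-representation of $\SL_n(E)$, and obtain multiplicity one for odd $n$. We determine which members of a cuspidal packet carry such forms. When $F$ has characteristic different from $2$, we compute the dimension for all supercuspidal representations, and we prove that Prasad's multiplicity formula holds for them, for every $n$ and every $\ell\neq p$, provided that the fibre of base change is counted as a scheme. For $\ell=2$, counting its points can give the wrong answer.
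\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background and motivation}
Let $E/F$ be a separable quadratic extension of non-archimedean local fields with residual characteristic $p$, and write $\Gamma=\Gal(E/F)=\{1,\sigma\}$. Let $\ell\neq p$ be a prime and $k=\overline{\mathbb{F}}_\ell$. We fix $n\geq2$ and put
$$G=\GL_n(E),\qquad H=\GL_n(F),\qquad G'=\SL_n(E),\qquad H'=\SL_n(F).$$
Representations and characters are always smooth.

For a reductive group $\mathbf{G}$ over $F$, a conjecture of Prasad \cite{Pr} expresses the dimension of the space of $\mathbf{G}(F)$-equivariant linear forms on a complex representation of $\mathbf{G}(E)$ through the fibre of a base change map on Langlands parameters. For $\GL_n$ this dimension is at most one \cite{Fl}. For $\SL_n$ it can be larger, even for supercuspidal representations. Anandavardhanan and Prasad computed it for $n=2$ in \cite{AP1}, and for generic representations and all $n$ in \cite{AP2}. For a distinguished supercuspidal representation, it is the number of classes of parameters of $\mathrm{SU}_n$ extending the given parameter. Multiplicity one for odd $n$ is due to Anandavardhanan \cite{An}, and the distinguished members of unitary packets are described in \cite{AM}.

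Over $k$, much is known for $\GL_n$. S\'echerre \cite{Se} proved multiplicity one and treated supercuspidal representations for odd $p$. Cui, Lanard and Lu \cite{CLL} included $p=2$, and Kurinczuk, Matringe and S\'echerre \cite{KMS} classified the distinguished cuspidal representations for odd $p$. For $\SL_n$, the only modular results we know of are those of \cite{CLL}, which concern $n=2$ and $\ell\neq2$. The same article shows that Prasad's conjecture fails modulo $\ell$ for $\PGL_2$, so a modular version cannot be taken for granted.

In this article we treat $\SL_n$ for all $n$ and all $\ell\neq p$, including $\ell=2$ and the primes dividing $n$.

\subsection{Main results}
Let $\Pi$ be an irreducible $k$-representation of $G$. Its restriction to $G'$ is a finite direct sum of pairwise non-isomorphic irreducible representations, which form the \textbf{packet} of $\Pi$. Every irreducible $k$-representation of $G'$ lies in a packet (see Section \ref{sec:twists}).

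\begin{defn}
Let $\pi$ be a member of the packet of $\Pi$.
\begin{itemize}
\item Put $m(\pi)=\dim\Hom_{H'}(\pi,k)$. We call $\pi$ \textbf{distinguished} if $m(\pi)\neq0$.
\item Let $N\subset E^\times$ be the group of determinants of the elements of $G$ which fix the isomorphism class of $\pi$ under conjugation. It depends only on the packet. Put $N_F=N\cap F^\times$.
\item Let $Y(\Pi)$ be the set of characters $\chi:F^\times\to k^\times$ with $\Hom_H(\Pi,\chi\circ\det)\neq0$.
\end{itemize}
\end{defn}

We write $a_\ell$ and $a_{\ell'}$ for the $\ell$-part and the prime-to-$\ell$ part of a positive integer $a$. The first result concerns all irreducible representations.

\begin{thm}[Bounds and multiplicity one]\label{thm:A}
Suppose that the packet of $\Pi$ contains a distinguished member $\pi$. Then $N$ is stable under $\sigma$, and:
\begin{enumerate}
\item $m(\pi)\leq2\,|H^1(\Gamma,N)|$, and $m(\pi)\leq 4$ if $p$ is odd;
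\item if $n$ is odd, then $m(\pi)=1$;
\item if $\ell\neq2$, the sum of $m(\pi')$ over the packet equals $[F^\times:N_F]_\ell\cdot|Y(\Pi)|$.
\end{enumerate}
\end{thm}

Let $U\subset G'$ be the group of upper triangular unipotent matrices.

\begin{thm}[Cuspidal packets]\label{thm:B}
Suppose that $\Pi$ is cuspidal and that its packet contains a distinguished member. A member $\pi$ is distinguished if and only if it is generic for some non-degenerate character of $U$ trivial on $U\cap H$. For such a member, and $\ell\neq2$, we have
$$m(\pi)=|Y(\Pi)|\big/[F^\times:N_F]_{\ell'}.$$
\end{thm}

The denominator is the number of restrictions to $F^\times$ of the $k$-valued self-twists of $\Pi$. Thus for odd $\ell$ the formula of \cite{AP2} remains true for cuspidal representations.

Now let $\Pi$ be supercuspidal. Its parameter \cite{V3} is an irreducible representation $\varphi$ of the Weil group $W_E$. Let $\As(\varphi)$ be the Asai representation of $W_F$, and $W_F^c$ the kernel of the reciprocity map $W_F\to F^\times$. Let $\bar\varphi:W_E\to\PGL_n(k)$ be the projectivisation of $\varphi$. The extensions of $\bar\varphi$ to a parameter of $\mathrm{SU}_n$ form a $k$-scheme $\cL$, on which the centraliser scheme $S$ of $\bar\varphi$ acts (see Section \ref{sec:prasad}).

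\begin{thm}[Prasad's formula modulo $\ell$]\label{thm:C}
Suppose that $F$ has characteristic different from $2$, and that $\Pi$ is supercuspidal.
\begin{enumerate}
\item The spaces of coinvariants $\Pi_{H'}$ and $\As(\varphi)_{W_F^c}$ are isomorphic $k[F^\times]$-modules.
\item For each distinguished member $\pi$ of the packet, $m(\pi)=|H^1(\Gamma,N)|$.
\item The packet has a distinguished member $\pi$ if and only if $\cL$ is non-empty. In that case $m(\pi)$ is the length of the finite scheme $\cL/S$.
\item If $\ell\neq2$, then $\cL/S$ is reduced, so its length is the number of conjugacy classes of extensions of $\bar\varphi$. If $\ell=2$, there is at most one such class.
\end{enumerate}
\end{thm}

Example \ref{ex} exhibits $m(\pi)=2$ for $\ell=n=2$, so the scheme structure is needed. Two questions are not settled here. We do not compute $m(\pi)$ for non-supercuspidal $\Pi$ when $\ell=2$ and $n$ is even. For non-cuspidal $\Pi$, we do not determine which members of the packet are distinguished.

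\subsection{The structure of this article}
The group $H/H'=F^\times$ acts on $\Pi_{H'}$. Over $\mathbb{C}$ this action is semisimple, and the method of \cite{AP1,AP2} is to count characters. Over $k$ two difficulties appear. The action need \textbf{not} be semisimple. Moreover, $k$-valued self-twists of $\Pi$ detect only the prime-to-$\ell$ part of the size of the packet \cite[\S3.1]{Cu}. We handle both by using characters with values in finite-dimensional local $k$-algebras.

In Section \ref{sec:irr} we show that such characters detect the whole group $N$. We then carry out the argument of Gelfand and Kazhdan over these algebras, and deduce that $\pi_{H'}$ is a cyclic module over the group algebra of an explicit $2$-group. This gives Theorem \ref{thm:A}. Theorem \ref{thm:B} follows with the help of a lemma on the mirabolic subgroup, which is proved in Appendix \ref{app}.

In Section \ref{sec:sc} we compare the two modules in Theorem \ref{thm:C}(1) over the universal deformation ring. There both are free of $\ell$-torsion, so they can be identified in characteristic zero. Section \ref{sec:prasad} interprets the result in terms of base change, and ends with the example.

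\section{Coinvariants of irreducible representations}\label{sec:irr}

\subsection{Notation}
\begin{itemize}
\item[] $\fp_F=$ the maximal ideal of the ring of integers of $F$; $\varpi=$ a uniformiser of $F$, also viewed as a central element of $H$;
\item[] $\Nm=$ the norm from $E^\times$ to $F^\times$; $E^1=$ its kernel;
\item[] $V_C=$ the coinvariants of a module $V$ under a group $C$;
\item[] $\Pi^\vee=$ the contragredient of $\Pi$; $\Pi^\sigma=\Pi\circ\sigma$;
\item[] $\theta(g)={}^tg^{-1}$ and $\iota(g)=\sigma(g)^{-1}$.
\end{itemize}
Characters of $E^\times$ and $F^\times$ are viewed as characters of $G$ and $H$ through the determinant, and of $W_E$ and $W_F$ through class field theory. By an \textbf{Artin algebra} we mean a finite-dimensional local commutative $k$-algebra $B$, and $\fm_B$ is its maximal ideal. For such an algebra, $\Pi_B$ denotes $\Pi\otimes_kB$. We use Haar measures on $G$ and $H$ giving volume $1$ to an open pro-$p$ subgroup. They take values in $\mathbb{Z}[1/p]$, and hence make sense over $B$.

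\subsection{Restriction to $G'$ and self-twists}\label{sec:twists}
Let $\Pi$ be an irreducible $k$-representation of $G$. We use three known facts.

\begin{itemize}
\item[(R1)] The restriction $\Pi|_{G'}$ is semisimple of finite length, and its irreducible components are $G$-conjugate. Every irreducible representation of $G'$ occurs for some $\Pi$. The group $N$ is open of finite index in $E^\times$. See \cite[\S2.2.6, \S3.1]{Cu}.
\item[(R2)] There is a character $\psi$ of $U$, possibly degenerate, with $\dim\Hom_U(\Pi,\psi)=1$. This is part of the classification of irreducible representations, see \cite[Ch.~V]{V2} or \cite[\S9]{MS}. Since $U\subset G'$, it follows that $\Pi|_{G'}$ is multiplicity-free.
\item[(R3)] We have $\Pi^\vee\cong\Pi\circ\theta$. In characteristic zero this is proved in \cite{GK}. It follows over $k$, for every $\ell\neq p$, because reduction modulo $\ell$ commutes with both operations and is surjective on Grothendieck groups \cite[Cor.~2.2.7]{D1}.
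\end{itemize}

We therefore regard the members of the packet as subspaces of $\Pi$. They are permuted simply transitively by $E^\times/N$.

\begin{lem}\label{lem:twist}
Let $B$ be an Artin algebra and $\eta:E^\times\to B^\times$ a character. Then $\Pi_B\otimes\eta\cong\Pi_B$ if and only if $\eta$ is trivial on $N$.
\end{lem}

\begin{proof}
An isomorphism is a $B$-linear automorphism $T$ of $\Pi_B$ with $\eta(g)T\Pi(g)=\Pi(g)T$ for all $g\in G$. It commutes with $G'$. By (R2) and Schur's lemma, it acts on $\pi\otimes B$ by a unit of $B$, for any member $\pi$. Applying the relation on $\pi\otimes B$ to an element $g$ with $\det g\in N$ gives $\eta(g)=1$. Conversely, if $\eta$ is trivial on $N$, let $T$ act on $g\pi\otimes B$ by $\eta(g)^{-1}$.
\end{proof}

\subsection{The Gelfand--Kazhdan argument over Artin algebras}
The aim of this section is the following proposition. For $B=k$ it is \cite[Theorem 4.1]{Se}, which extends Flicker's theorem \cite{Fl}.

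\begin{prop}\label{prop:GK}
Let $B$ be an Artin algebra, $\chi:F^\times\to B^\times$ a character, and $\chi_E=\chi\circ\Nm$. Suppose that there is a $k$-linear map $\lambda:\Pi\to B$, non-zero modulo $\fm_B$, with $\lambda(hv)=\chi(h)\lambda(v)$ for all $h\in H$. Then
$$\Pi_B\cong(\Pi^{\vee\sigma})_B\otimes\chi_E.$$
When $B=k$, the map $\lambda$ is unique up to a scalar.
\end{prop}

We first prove a lemma on distributions. The proof uses explicit coordinates and never divides by $2$.

\begin{lem}\label{lem:dist}
Let $J:C_c^\infty(G,B)\to B$ be $B$-linear, with $J\big(f(h_1^{-1}\,\cdot\,h_2^{-1})\big)=\chi(h_1h_2)J(f)$ for $h_1,h_2\in H$. Then $J(f\circ\iota)=J(\chi_E^{-1}f)$ for all $f$.
\end{lem}

\begin{proof}
Fix $\delta\in E\setminus F$, and let $X$ be the set of $x\in\mathrm{M}_n(F)$ such that $1+\delta x$ is invertible. For $c\in E^\times$, the map
$$H\times X\to G,\qquad(a,x)\mapsto c\,a(1+\delta x),$$
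is a homeomorphism onto an open set $\Omega_c$. This set consists of the $g\in G$ such that $c^{-1}g=a+\delta b$ with $a\in H$ and $b\in\mathrm{M}_n(F)$.

The sets $\Omega_c$ cover $G$. Indeed, write $g=a_0+\delta b_0$ with $a_0,b_0\in\mathrm{M}_n(F)$. As $c$ varies, the first component of $c^{-1}g$ runs through the matrices $sa_0+tb_0$ with $(s,t)\in F^2\setminus\{0\}$. The polynomial $\det(sa_0+tb_0)$ is non-zero at $(1,\delta)$, hence at some point of $F^2$. So we may assume that $f$ is supported in one $\Omega_c$.

In these coordinates, left translation by $h\in H$ is $(a,x)\mapsto(ha,x)$, and conjugation by $h$ acts by conjugation on both factors. Put
$$u(x)=\Nm(c)(1+\delta x)(1+\sigma(\delta)x)\in H.$$
It commutes with $x$, and $\iota\big(ca(1+\delta x)\big)=c\,u(x)^{-1}(1+\delta x)a^{-1}$. Hence $\iota$ preserves $\Omega_c$, and
$$\iota(a,x)=(a^{-1}u(y)^{-1},y),\qquad y=axa^{-1}.$$
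Also, the point $g$ with coordinates $(a,x)$ satisfies $\Nm(\det g)=\det(a)^2\det u(x)$.

By left equivariance and uniqueness of the Haar measure, there is a $B$-linear form $T$ on $C_c^\infty(X,B)$ such that
$$J(f)=T_x\int_Hf(a,x)\chi(a)\,da,$$
where the subscript names the variable on which $T$ acts. As $J$ is invariant under conjugation by $H$, so is $T$. All integrals are finite sums, so they commute with $T$. We use the invariance of $T$ for fixed $a$, and then substitute $b=a^{-1}u(y)^{-1}$ for fixed $y$:
\begin{align*}
J(f\circ\iota)&=\int_H T_y\,f(a^{-1}u(y)^{-1},y)\,\chi(a)\,da\\
&=T_y\int_Hf(b,y)\,\chi(b)^{-1}\chi(u(y))^{-1}\,db=J(\chi_E^{-1}f).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:GK}]
By (R3), $\lambda$ gives a map $\mu:\Pi^\vee\to B$, non-zero modulo $\fm_B$, with $\mu(hw)=\chi(h)^{-1}\mu(w)$. We extend $\lambda$ and $\mu$ by $B$-linearity. For $f\in C_c^\infty(G,B)$, admissibility provides $v_f\in\Pi_B$ and $w_f\in\Pi_B^\vee$ with
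$$\langle v_f,w\rangle=\int_Gf(g)\mu(g^{-1}w)\,dg,\qquad\langle v,w_f\rangle=\int_Gf(g)\lambda(g^{-1}v)\,dg.$$
The maps $f\mapsto v_f$ and $f\mapsto w_f$ are $B[G]$-linear for left translation. They are non-zero modulo $\fm_B$. Since $\Pi$ is irreducible and $\fm_B$ is nilpotent, they are surjective.

Put $\check f(g)=f(g^{-1})$ and $f^\sigma=f\circ\sigma$. The form $J(f)=\lambda(v_f)$ satisfies the hypothesis of Lemma \ref{lem:dist}, so $J(f)=J((\chi_Ef)\circ\iota)$. Moreover $\langle v_{f_1},w_{f_2}\rangle=J(\check f_2*f_1)$. Multiplication by $\chi_E$ preserves convolution products and composition with $\iota$ reverses them. Hence
$$\langle v_{f_1},w_{f_2}\rangle=\big\langle v_{\chi_E^{-1}f_2^\sigma},\,w_{\chi_Ef_1^\sigma}\big\rangle.$$
Letting $f_2$ vary, we obtain
\begin{equation}\label{eq:ker}
v_f=0\iff w_{\chi_Ef^\sigma}=0.
\end{equation}
So $v_f\mapsto w_{\chi_Ef^\sigma}$ defines a $B$-linear bijection $\Psi:\Pi_B\to\Pi_B^\vee$. It satisfies $\Psi(gv)=\chi_E(g)\,\sigma(g)\Psi(v)$, which is the first assertion.

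Let $B=k$. Keep $\mu$ fixed, and repeat the argument with any other non-zero $\lambda'\in\Hom_H(\Pi,\chi)$. By \eqref{eq:ker}, the maps $f\mapsto w_f$ attached to $\lambda$ and $\lambda'$ have the same kernel. By Schur's lemma they are proportional, and so are $\lambda$ and $\lambda'$.
\end{proof}

\subsection{The structure of $\Pi_{H'}$}
Put $M(\Pi)=\Pi_{H'}$. It is a module over $H/H'=F^\times$, and it is the direct sum of the spaces $\pi_{H'}$ over the packet. The stabiliser of $\pi$ in $F^\times$ is $N_F$. Thus
\begin{equation}\label{eq:dec}
M(\Pi)\cong\bigoplus_{\pi}\ind_{N_F}^{F^\times}\pi_{H'},
\end{equation}
where $\pi$ runs over representatives of the $H$-orbits in the packet.

We will often use the following form of Nakayama's lemma: a module $M$ over a finite-dimensional commutative $k$-algebra is cyclic as soon as $\dim M/\fm M\leq1$ for each maximal ideal $\fm$. The zero module counts as cyclic.

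\begin{lem}\label{lem:cyclic}
The $k[F^\times]$-module $M(\Pi)$ is finite-dimensional and cyclic.
\end{lem}

\begin{proof}
For a character $\chi:F^\times\to k^\times$, the space $\Hom_{F^\times}(M(\Pi),\chi)=\Hom_H(\Pi,\chi)$ has dimension at most $1$, by Proposition \ref{prop:GK}. Decompose $M(\Pi)$ into eigenspaces for the pro-$p$ group $1+\fp_F$. The element $\varpi^n\in F^\times$ acts by a scalar, because it is the determinant of a central element of $H$. So $k[F^\times]$ acts on each eigenspace through a finite-dimensional quotient, and each eigenspace is cyclic and finite-dimensional.

Each non-zero eigenspace contributes an element of $Y(\Pi)$. By Proposition \ref{prop:GK} and Lemma \ref{lem:twist}, any two elements of $Y(\Pi)$ agree on $\Nm(N)$, which has finite index in $F^\times$. Hence only finitely many eigenspaces are non-zero.
\end{proof}

Suppose that the packet has a distinguished member. Then $M(\Pi)\neq0$, so $Y(\Pi)$ contains a character $\chi$. Twisting $\Pi$ by an extension of $\chi^{-1}$ to $E^\times$ does not change the packet. We may therefore assume that $\Hom_H(\Pi,k)\neq0$.

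\begin{prop}\label{prop:Delta}
Suppose that $\Hom_H(\Pi,k)\neq0$. Then $N$ is stable under $\sigma$, and $\Nm(N)$ acts trivially on $M(\Pi)$. For each member $\pi$ of the packet, $\pi_{H'}$ is a cyclic module over $k[\Delta]$, where
$$\Delta=N_F/\Nm(N)=\widehat H^0(\Gamma,N).$$
\end{prop}

\begin{proof}
Proposition \ref{prop:GK} gives $\Pi\cong\Pi^{\vee\sigma}$, so $\sigma(N)=N$. By Lemma \ref{lem:cyclic}, $M(\Pi)$ is isomorphic to a finite-dimensional quotient algebra of $k[F^\times]$. Let $B$ be a local factor of this algebra, and $\chi:F^\times\to B^\times$ the tautological character. The surjection $\Pi\to M(\Pi)\to B$ satisfies the hypothesis of Proposition \ref{prop:GK}. Hence $\Pi_B\cong\Pi_B\otimes\chi_E$, and Lemma \ref{lem:twist} shows that $\chi$ is trivial on $\Nm(N)$. As this holds for every local factor, $\Nm(N)$ acts trivially on $M(\Pi)$.

Let $\alpha$ be a $k$-valued character of $\Delta$, and extend it to a character $\chi$ of $F^\times$. By \eqref{eq:dec} and Frobenius reciprocity, $\Hom_\Delta(\pi_{H'},\alpha)$ embeds in $\Hom_H(\Pi,\chi)$. So it has dimension at most $1$, and $\pi_{H'}$ is cyclic.
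\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
We assume that $\Hom_H(\Pi,k)\neq0$. Proposition \ref{prop:Delta} gives $m(\pi)\leq|\Delta|$. The Herbrand quotient of $N$ equals that of $E^\times$, which is $2$. So $|\Delta|=2\,|H^1(\Gamma,N)|$. Since $x^2=\Nm(x)$ for $x\in N_F$, the group $\Delta$ is killed by $2$. The group $N_F$ is the product of $\mathbb{Z}$, a finite cyclic group and a pro-$p$ group. Hence $|\Delta|\leq4$ when $p$ is odd. This proves (1).

The centre of $H$ acts trivially on $\Pi$, so $x^n$ acts trivially on $M(\Pi)$ for all $x\in F^\times$. If $n$ is odd, then $x^n=x$ in $\Delta$. Thus $\Delta$ acts trivially on the cyclic module $\pi_{H'}$, which proves (2).

If $\ell\neq2$, the algebra $k[\Delta]$ is semisimple. By \eqref{eq:dec}, $M(\Pi)$ is then a direct sum of modules $\ind_{N_F}^{F^\times}\alpha$, for characters $\alpha$ of $\Delta$. These characters are pairwise distinct, since $M(\Pi)$ is cyclic. Each summand has dimension $[F^\times:N_F]$, and it contributes to $Y(\Pi)$ the $[F^\times:N_F]_{\ell'}$ extensions of $\alpha$. This proves (3).
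\end{proof}

\subsection{Cuspidal packets and Whittaker models}
We now locate the distinguished members of a cuspidal packet, following the argument of \cite{AP2}. Fix a non-trivial character $\psi_E:E\to k^\times$ trivial on $F$, and put $\psi(u)=\psi_E(\sum_iu_{i,i+1})$ for $u\in U$. The non-degenerate characters of $U$ trivial on $U\cap H$ are the conjugates of $\psi$ by diagonal matrices of $H$. Let $P\subset G$ be the mirabolic subgroup.

\begin{proof}[Proof of Theorem \ref{thm:B}]
By \cite[III.1]{V1}, $\Hom_U(\Pi,\psi)$ is spanned by one non-zero form $\Lambda$, and the map
$$v\mapsto W_v,\qquad W_v(x)=\Lambda(xv)\quad(x\in P),$$
identifies $\Pi|_P$ with $\ind_U^P\psi$. The form $\Lambda$ is non-zero on exactly one member $\pi_\psi$ of the packet.

Let $\pi$ be a member outside the $H$-orbit of $\pi_\psi$. For $v\in\pi$, the function $W_v$ vanishes on $U(P\cap H)$. By Lemma \ref{lem:mirabolic}, every element of $\Hom_H(\Pi,\chi)$ vanishes on $\pi$, for every character $\chi$. So the summand of \eqref{eq:dec} attached to $\pi$ has no one-dimensional quotient. Being finite-dimensional, it is zero.

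As $M(\Pi)\neq0$, the distinguished members are exactly the $H$-conjugates of $\pi_\psi$. These are the members generic for some non-degenerate character trivial on $U\cap H$. For each of them, \eqref{eq:dec} gives
\begin{equation}\label{eq:m}
m(\pi)=\dim M(\Pi)\big/[F^\times:N_F],
\end{equation}
and this holds for every $\ell\neq p$. For $\ell\neq2$ we conclude by Theorem \ref{thm:A}(3).
\end{proof}

\section{Supercuspidal representations and the Asai representation}\label{sec:sc}
From now until the appendix, $F$ has characteristic different from $2$, and $\Pi$ is supercuspidal with parameter $\varphi$. In this section we prove parts (1) and (2) of Theorem \ref{thm:C}.

\subsection{Deformations}
Let $\cK$ be an algebraic closure of the fraction field of the ring of Witt vectors $W(k)$, and fix an isomorphism $\cK\cong\mathbb{C}$. Let $q_E^{1/2}\in\cK$ be the positive square root of the cardinality of the residue field of $E$. We use it to normalise the local Langlands correspondence, and put $\cO=W(k)[q_E^{1/2}]$. A \textbf{lift} of $\Pi$ or $\varphi$ is a flat deformation to a complete noetherian local $\cO$-algebra with residue field $k$; lifts of $\Pi$ are required to be admissible. For a finite extension $L/F$, let $L_\ell^\times\cong\mathbb{Z}_\ell\times\mu_{\ell^\infty}(L)$ be the pro-$\ell$ completion of $L^\times$.

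Fix $s\in W_F\setminus W_E$. For a representation $(\phi,V)$ of $W_E$, put $\phi^s(w)=\phi(sws^{-1})$. The \textbf{Asai representation} $\As(\phi)$ is the space $V\otimes V$, on which $W_E$ acts by $\phi\otimes\phi^s$ and $s$ acts by $x\otimes y\mapsto y\otimes\phi(s^2)x$. Up to isomorphism it does not depend on $s$. For a character $\eta$ of $E^\times$, we have $\As(\phi\otimes\eta)=\As(\phi)\otimes\eta|_{F^\times}$.

We use the following two results.

\begin{itemize}
\item[(L1)] \emph{An irreducible cuspidal $\cK$-representation of $G$, with parameter $\phi$, has non-zero $H$-coinvariants if and only if $\As(\phi)_{W_F}\neq0$}, that is, if and only if $\phi$ is conjugate-orthogonal. See \cite{Ka,AKT} and \cite[Theorem 6.2]{GR}, and for odd characteristic \cite[Appendix A]{AKMSS} and \cite{Jo}; there is a summary in \cite[\S1.2]{KMS}. This is our only use of the hypothesis on the characteristic of $F$.

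\item[(L2)] (Dat \cite[\S1, Th\'eor\`emes 1 and 4, and the Corollaire]{D2}.) \emph{The lifts of $\Pi$ and the lifts of $\varphi$ form equivalent categories. The equivalence commutes with change of ring, matches central characters with determinants, and gives the local Langlands correspondence at points of characteristic zero. Suppose that $\varpi$ acts trivially on $\Pi$. Then there is a lift $\cP$ universal among those on which $\varpi$ acts trivially. Its base ring $R$ is the group algebra over $\cO$ of a finite abelian $\ell$-group, and $\cP$ is projective among smooth $\cO[G/\varpi^{\mathbb{Z}}]$-modules.}
\end{itemize}

We also need the standard description of the lifts of $\varphi$, for which see \cite[\S2.4.4]{CHT}. Let $Q$ be the kernel of the map from the inertia group of $E$ onto $\mathbb{Z}_\ell(1)$. It is normal in $W_F$ and has pro-order prime to $\ell$. Let $\rho$ be an irreducible component of $\varphi|_Q$, and $W_L\subset W_E$ its stabiliser. The unique lift of $\rho$ to $\cO$ extends to a representation $\tilde\rho$ of $W_L$. The irreducible representation $\Hom_Q(\tilde\rho,\varphi)$ of $W_L/Q\cong\mathbb{Z}_\ell\rtimes\mathbb{Z}$ is a character, and after twisting $\tilde\rho$ we may assume it is trivial. By Clifford theory, the universal lift of $\varphi$ is
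\begin{equation}\label{eq:univ}
\Phi^\sharp=\Ind_{W_L}^{W_E}(\tilde\rho\otimes\xi)\quad\text{over}\quad R^\sharp=\cO[[L_\ell^\times]],
\end{equation}
where $\xi$ is the tautological character of $L^\times$.

\begin{lem}\label{lem:compat}
Let $B$ be an Artin algebra and $\eta:E^\times\to B^\times$ a character.
\begin{enumerate}
\item The correspondence of (L2) matches $\Pi_B\otimes\eta$ with $\varphi_B\otimes\eta$.
\item We have $\varphi_B\otimes\eta\cong\varphi_B$ if and only if $\eta$ is trivial on $N$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:univ}, $\varphi$ has a lift $\varphi_0$ over $\cO$. Let $\Pi_0$ be the matching lift of $\Pi$. In characteristic zero the correspondence commutes with twists. Twisting $\Pi_0$ by Teichm\"uller lifts, we obtain (1) for $k$-valued $\eta$. So we may assume that $\eta\equiv1$ modulo $\fm_B$.

Let $\eta^\sharp$ be the tautological character of $E^\times$ with values in $\cO[[E_\ell^\times]]$. The lift matching $\Pi_0\otimes\eta^\sharp$ has the same traces as $\varphi_0\otimes\eta^\sharp$ at every point of this ring with values in a finite extension of $\cO$. These points separate the elements of the ring. So the two lifts have the same traces, and they are isomorphic because $\varphi$ is irreducible \cite{Ca}. Specialising $\eta^\sharp$ to $\eta$ proves (1). Part (2) follows from (1) and Lemma \ref{lem:twist}.
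\end{proof}

\begin{lem}\label{lem:pairing}
Let $\phi$ be a lift of $\varphi$ over a ring $B$.
\begin{enumerate}
\item A surjection $\As(\phi)\to B$ which is equivariant for a character of $W_E$ is a perfect pairing.
\item The $B$-module $\As(\phi)_{W_F}$ is cyclic, and it is killed by $\det\phi(a)-1$ for all $a\in F^\times$.
\end{enumerate}
\end{lem}

\begin{proof}
Modulo the maximal ideal, a pairing as in (1) is a non-zero map from $\varphi$ to a twist of $(\varphi^s)^\vee$. By Schur's lemma it is invertible and unique up to a scalar. This proves (1) and the cyclicity in (2).

Write $\As(\phi)_{W_F}=B/I$. Over $B/I$ there is a perfect $W_F$-invariant pairing. Taking determinants of Gram matrices gives $\det\phi(w)\det\phi(sws^{-1})=1$ for $w\in W_E$, and $\det\phi(s^2)=1$, in $B/I$. So $\det\phi$ is trivial on the image of the transfer from $W_F$, which is $F^\times$.
\end{proof}

\subsection{Comparison over the deformation ring}
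Suppose in this section that $\varpi$ acts trivially on $\Pi$. Let $\Phi$ be the lift of $\varphi$ over $R$ matching $\cP$.

\begin{prop}\label{prop:univ}
The $R$-modules $\cP_H$ and $\As(\Phi)_{W_F}$ are isomorphic.
\end{prop}

The point is that neither module has $\ell$-torsion. On the side of $G$ this comes from projectivity, which is also what underlies the lifting theorem of \cite{CLL}.

\begin{lem}\label{lem:flatG}
The $R$-module $\cP_H$ is cyclic, and free over $\cO$.
\end{lem}

\begin{proof}
By projectivity, $\cP$ is a direct summand of a direct sum of permutation modules $\cO[G/C\varpi^{\mathbb{Z}}]$, where the $C$ are open pro-$p$ subgroups. The $H$-coinvariants of a permutation module are free over $\cO$. Hence $\cP_H$ is free over $\cO$.

The space $\cP_H\otimes_Rk=\Pi_H$ has dimension at most $1$. So $\cP_H\otimes_\cO k$ is cyclic over the Artin algebra $R\otimes_\cO k$. In particular $\cP_H$ has finite rank over $\cO$, and it is cyclic by Nakayama's lemma.
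\end{proof}

\begin{lem}\label{lem:flatW}
The $R$-module $\As(\Phi)_{W_F}$ is cyclic, and free over $\cO$.
\end{lem}

\begin{proof}
By (L2), $R=R^\sharp/(\det\Phi^\sharp(\varpi)-1)$. By Lemma \ref{lem:pairing}, our module is therefore cyclic and equal to $\As(\Phi^\sharp)_{W_F}$. We may assume it is non-zero, so that $\varphi^s\cong\varphi^\vee$. Multiplying $s$ by an element of $W_E$, we arrange that $\rho^s\cong\rho^\vee$. Then $s$ normalises $W_L$ and $s^2\in W_L$. So $W_L\cup sW_L=W_K$, for a field $K$ with $[L:K]=2$.

Write the space of $\Phi^\sharp$ as the sum of its $Q$-isotypic components $V_{\rho'}$, which are permuted transitively by $W_E$. A summand $V_{\rho'}\otimes V_{\rho''}$ of $\As(\Phi^\sharp)$ has non-zero $Q$-coinvariants exactly when $(\rho'')^s\cong(\rho')^\vee$. These summands are the $W_E$-translates of $V_\rho\otimes V_\rho$. The latter is stable under $W_K$, and it is the Asai representation of $\tilde\rho\otimes\xi$ for the extension $L/K$. Its $Q$-coinvariants are free of rank one over $R^\sharp$, and $W_K$ acts on them by $\alpha\cdot\xi|_{K^\times}$, for a character $\alpha:K^\times\to\cO^\times$. Hence $\As(\Phi^\sharp)_Q=\Ind_{W_K}^{W_F}(\alpha\,\xi|_{K^\times})$, and
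$$\As(\Phi^\sharp)_{W_F}=R^\sharp\big/\big(\xi(a)-\alpha(a)^{-1}:a\in K^\times\big).$$
Since this is non-zero, $\alpha$ has trivial reduction. So $\alpha^{-1}$ defines a homomorphism $\cO[[K_\ell^\times]]\to\cO$, and our module is
$$\cO[[L_\ell^\times]]\otimes_{\cO[[K_\ell^\times]]}\cO.$$
The map $K_\ell^\times\to L_\ell^\times$ is injective with finite cokernel. Thus $\cO[[L_\ell^\times]]$ is free over $\cO[[K_\ell^\times]]$, and the tensor product is free over $\cO$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:univ}]
The algebra $R\otimes_\cO\cK$ is a product of copies of $\cK$. So if $R/I$ is free over $\cO$, then $I$ is the intersection of the kernels of the $\cO$-algebra maps $x:R\to\cK$ with $(R/I)\otimes_{R,x}\cK\neq0$. By the two lemmas, this applies to both modules. Their fibres at $x$ are $(\cP_x)_H$ and $\As(\Phi_x)_{W_F}$. The representation $\cP_x$ is irreducible and cuspidal, with parameter $\Phi_x$. By (L1), the two fibres are non-zero for the same points $x$.
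\end{proof}

\subsection{A formula for $m(\pi)$}
Put $M(\varphi)=\As(\varphi)_{W_F^c}$. It is a finite-dimensional $k[F^\times]$-module.

\begin{proof}[Proof of Theorem \ref{thm:C}(1)]
Both $M(\Pi)$ and $M(\varphi)$ are direct sums of generalised eigenspaces for $F^\times$. Twisting $\Pi$ and $\varphi$ by a $k$-valued character, we reduce to comparing the generalised eigenspaces $M_1(\Pi)$ and $M_1(\varphi)$ of the trivial character. If $\varpi$ acts non-trivially on $\Pi$, then $\Pi_H=0$, and $\As(\varphi)_{W_F}=0$ by Lemma \ref{lem:pairing}. Both eigenspaces then vanish. So we assume that $\varpi$ acts trivially.

The group $F^\times$ acts on both eigenspaces through $F_\ell^\times/C$, for some open subgroup $C$ of $F^\times_\ell$. Consider the Artin algebra $B=k[E_\ell^\times/C]$, with its tautological character $\eta$. It is free of finite rank $r\geq1$ over $B_0=k[F_\ell^\times/C]$. We have
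$$M_1(\Pi)\otimes_{B_0}B=(\Pi_B\otimes\eta^{-1})_H,\qquad M_1(\varphi)\otimes_{B_0}B=\As(\varphi_B\otimes\eta^{-1})_{W_F}.$$
Both modules are killed by $\eta(\varpi)^n-1$: the first because $\varpi$ is a central element of $H$, and the second by Lemma \ref{lem:pairing}. So the right-hand sides do not change when $B$ is replaced by $B'=B/(\eta(\varpi)^n-1)$.

By (L2) and Lemma \ref{lem:compat}, the lifts $\Pi_{B'}\otimes\eta^{-1}$ and $\varphi_{B'}\otimes\eta^{-1}$ come from $\cP$ and $\Phi$ through one and the same map $R\to B'$. Coinvariants commute with change of ring, so Proposition \ref{prop:univ} shows that the two modules are isomorphic. Restricting to $B_0$ gives $M_1(\Pi)^r\cong M_1(\varphi)^r$, and we conclude by the Krull--Schmidt theorem.
\end{proof}

\begin{lem}\label{lem:end}
There is an isomorphism of $k[E^\times]$-modules $(\varphi\otimes\varphi^\vee)_{W_E^c}\cong k[E^\times/N]$, where $W_E^c$ is the kernel of $W_E\to E^\times$.
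\end{lem}

\begin{proof}
The left-hand side is finite-dimensional, and it is cyclic by Schur's lemma. Write it as $k[E^\times]/I$. Let $\eta$ be a character of $E^\times$ with values in an Artin algebra $B$. The map $k[E^\times]\to B$ kills $I$ if and only if there is an $\eta$-equivariant surjection $\varphi_B\otimes\varphi_B^\vee\to B$. Such a surjection is the same as an isomorphism $\varphi_B\cong\varphi_B\otimes\eta$. By Lemma \ref{lem:compat}, it exists if and only if $\eta$ is trivial on $N$. Applying this to the local factors of $k[E^\times]/I$ and of $k[E^\times/N]$, we see that the two quotients coincide.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(2)]
We assume that $\Hom_H(\Pi,k)\neq0$. By (1), $\As(\varphi)_{W_F}\neq0$, so $\As(\varphi)|_{W_E}\cong\varphi\otimes\varphi^\vee$. The inclusion $W_E\subset W_F$ induces $\Nm$ on abelianisations. Hence $W_F^c/W_E^c=E^1$, and Lemma \ref{lem:end} gives
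$$\dim M(\Pi)=\dim M(\varphi)=[E^\times:NE^1].$$
Put $A=E^\times/N$. By Hilbert's Theorem 90, this index is $|A/(1-\sigma)A|=|A^\Gamma|$, and the sequence
$$F^\times\longrightarrow A^\Gamma\longrightarrow H^1(\Gamma,N)\longrightarrow0$$
is exact. The image of $F^\times$ has order $[F^\times:N_F]$. By \eqref{eq:m}, we obtain $m(\pi)=|H^1(\Gamma,N)|$.
\end{proof}

\begin{rem}
For $n=2$ and $\ell\neq2$, this agrees with the values $1$, $2$ and $4$ found in \cite{CLL}.
\end{rem}

\section{The fibre of base change}\label{sec:prasad}
The $L$-group of the quasi-split group $\mathrm{SU}_n$ attached to $E/F$ is isomorphic to $\PGL_n\rtimes\langle\theta\rangle$. An extension of $\bar\varphi$ to a parameter of $\mathrm{SU}_n$ is determined by the image $g\theta$ of $s$.

\begin{defn}
Let $\cL$ be the closed subscheme of $\PGL_n$ over $k$ defined by
\begin{equation}\label{eq:L}
g\,\theta(\bar\varphi(w))\,g^{-1}=\bar\varphi(sws^{-1})\quad(w\in W_E),\qquad g\,\theta(g)=\bar\varphi(s^2).
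\end{equation}
Let $S\subset\PGL_n$ be the centraliser scheme of $\bar\varphi(W_E)$. It acts on $\cL$ by conjugating $g\theta$. The \textbf{fibre of base change} $\cL/S$ is the spectrum of the ring of $S$-invariant functions on $\cL$.
\end{defn}

\begin{prop}\label{prop:L}
Let $\cA$ be the image of $k[F^\times]$ in $\mathrm{End}_k(M(\varphi))$. Then $\cL\cong\Spec\,\cA$ and $S\cong\Spec\,k[E^\times/N]$. In terms of characters, $\eta\in S$ acts on $\chi\in\cL$ by $\chi\mapsto\chi\cdot\eta|_{F^\times}$.
\end{prop}

\begin{proof}
Let $B$ be an Artin algebra. Represent a point of $\PGL_n(B)$ by $g\in\GL_n(B)$, and put $\beta(x,y)={}^tx\,g^{-1}y$. The first equation of \eqref{eq:L} says that $\beta(\varphi(w)x,\varphi^s(w)y)$ is a multiple of $\beta(x,y)$. The second says the same of $\beta(y,\varphi(s^2)x)$. Thus $\cL(B)$ is the set of perfect pairings $\As(\varphi_B)\to B$, taken up to units, which are equivariant for some character $\chi:F^\times\to B^\times$.

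The module $M(\varphi)$ is free of rank one over $\cA$, by Theorem \ref{thm:C}(1) and Lemma \ref{lem:cyclic}. So a $\chi$-equivariant surjection exists if and only if $\chi$ factors through $\cA$. It is then unique up to a unit, and it is perfect by Lemma \ref{lem:pairing}. Hence $\cL(B)=\Hom(\cA,B)$, naturally in $B$. In particular $\cL(k)$ is finite, so $\cL$ is a finite scheme. A finite scheme is determined by its points in Artin algebras, so $\cL\cong\Spec\,\cA$.

A point of $S(B)$ is represented by $c\in\GL_n(B)$ with $\varphi(w)c=\eta(w)c\varphi(w)$, for a character $\eta$ of $E^\times$. Since $\varphi(W_E)$ spans $\mathrm{M}_n(k)$, the character $\eta$ determines $c$ up to a scalar. By Lemma \ref{lem:compat}, the characters that occur are those trivial on $N$. So $S\cong\Spec\,k[E^\times/N]$. Finally, conjugation by $c$ replaces $\beta$ by $\beta(c^{-1}x,c^{-1}y)$, which is equivariant for $\chi\cdot\eta|_{F^\times}$.
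\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}(3) and (4)]
We have $\dim\cA=\dim M(\Pi)$. So $\cL$ is non-empty exactly when the packet has a distinguished member $\pi$. Suppose that this holds. Twisting does not change $\bar\varphi$, so we may assume that $\Hom_H(\Pi,k)\neq0$.

By Proposition \ref{prop:L}, the action of $S$ corresponds to a grading of $\cA$ by $E^\times/N$, in which $a\in F^\times$ has degree $aN$. The ring of invariants $\cA^S$ is the component of trivial degree, which is the image of $k[N_F]$. The elements of $F^\times$ are units and they span $\cA$. Hence there are $[F^\times:N_F]$ non-zero components, all of the same dimension. By \eqref{eq:m},
$$\dim\cA^S=\dim M(\Pi)\big/[F^\times:N_F]=m(\pi).$$
This proves (3).

The $k$-points of $\cL/S$ are the restrictions to $N_F$ of the characters in $\cL(k)$. Two such characters have the same restriction exactly when they lie in one $S(k)$-orbit. So these points are the conjugacy classes of extensions of $\bar\varphi$. By Proposition \ref{prop:Delta}, $\cA^S$ is a quotient of $k[\Delta]$, and $\Delta$ is a $2$-group. The algebra $k[\Delta]$ is a product of copies of $k$ if $\ell\neq2$, and it is local if $\ell=2$. This proves (4).
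\end{proof}

We finish with an example in which $\cL/S$ is not reduced.

\begin{ex}\label{ex}
Let $\ell=n=2$, so that $p$ is odd. For every $E/F$, there is a supercuspidal $\Pi$ whose packet consists of two members $\pi$ and $\pi'$, with $m(\pi)=2$ and $m(\pi')=0$, although $\bar\varphi$ has only one conjugacy class of extensions.
\end{ex}

\begin{proof}
Let $L$ be the biquadratic extension of $F$, and $K\neq E$ one of its quadratic subextensions. Let $\gamma$ and $\gamma'$ generate $\Gal(L/E)$ and $\Gal(L/K)$. Choose a non-zero $y\in\fp_L$ with $\gamma y=\gamma'y=-y$. The operator $(1-\gamma)(1-\gamma')$ sends $1+y$ to $\big(\frac{1+y}{1-y}\big)^2$, which is a non-trivial element of $1+\fp_L$. Composing this operator with a suitable character of $p$-power order, we obtain a non-trivial character $\xi:L^\times\to k^\times$ of odd order, trivial on $K^\times$, with $\xi^\gamma=\xi^{-1}$.

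The representation $\varphi=\Ind_{W_L}^{W_E}\xi$ is irreducible. Let $\Pi$ be the corresponding supercuspidal representation. Since $\xi$ is trivial on $K^\times$, the representation $\As(\varphi)$ has $\Ind_{W_K}^{W_F}1$ as a direct summand. So the packet has a distinguished member $\pi$.

We have $\varphi\otimes\varphi^\vee=\Ind_{W_L}^{W_E}1\oplus\Ind_{W_L}^{W_E}\xi^2$, and the second summand is irreducible. By Lemma \ref{lem:end}, $N$ is the group of norms from $L^\times$. It has index $2$ in $E^\times$. It contains $F^\times$, because the quadratic character of $L/E$ is that of $K/F$ composed with $\Nm$. Hence $|H^1(\Gamma,N)|=2$ and $m(\pi)=2$. The other member is not $H$-conjugate to $\pi$, so it is not distinguished. The last assertion is Theorem \ref{thm:C}(4).
\end{proof}

\appendix
\section{Equivariant forms for the mirabolic subgroup}\label{app}
For complex coefficients the following lemma goes back to Flicker and Kable \cite{Ka}. A modular form of their argument is in \cite[Appendix B]{AKMSS}. We include a proof of the statement that we need, with no assumption on $p$ or on the characteristic of $F$. Let $P_m$ and $U_m$ be the mirabolic and upper triangular unipotent subgroups of $\GL_m$.

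\begin{lem}\label{lem:mirabolic}
Let $\lambda$ be a linear form on $\ind_{U_m(E)}^{P_m(E)}\psi$ which transforms under $P_m(F)$ by $\chi\circ\det$, for a character $\chi:F^\times\to k^\times$. Then $\lambda(W)=0$ for every $W$ vanishing on $U_m(E)P_m(F)$.
\end{lem}

\begin{proof}
We use induction on $m$, the case $m=1$ being clear. By restriction, we view each $W$ as a function on $\GL_{m-1}(E)$. An element $v\in E^{m-1}$ of the unipotent radical of $P_m(E)$ multiplies $W(g)$ by $\psi_E(e(g)v)$, where $e(g)$ is the last row of $g$.

If $e(g)\notin F^{m-1}$, there is $v\in F^{m-1}$ with $\psi_E(e(g)v)\neq1$, and this value is locally constant in $g$. The form $\lambda$ is invariant under $F^{m-1}$. By a partition of the support of $W$, it follows that $\lambda(W)$ depends only on the restriction of $W$ to the closed set
$$\{g:e(g)\in F^{m-1}\}=P_{m-1}(E)\,\GL_{m-1}(F).$$
As a representation of $\GL_{m-1}(F)$, the space of these restrictions is
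$$\ind_{P_{m-1}(F)}^{\GL_{m-1}(F)}\ \ind_{U_{m-1}(E)}^{P_{m-1}(E)}\psi.$$
By the description of the contragredient of a compact induction and Frobenius reciprocity \cite[I.5]{V1}, we have
$$\lambda(W)=\int_{P_{m-1}(F)\backslash\GL_{m-1}(F)}\lambda'\big(W(\,\cdot\,h)\big)\,\chi(\det h)^{-1}\,dh.$$
Here $\lambda'$ is a linear form on $\ind_{U_{m-1}(E)}^{P_{m-1}(E)}\psi$, which transforms under $P_{m-1}(F)$ by $\chi\circ\det$ times a power of $|\det|$. If $W$ vanishes on $U_m(E)P_m(F)$, each $W(\,\cdot\,h)$ vanishes on $U_{m-1}(E)P_{m-1}(F)$. The integrand is then zero by induction.
\end{proof}

\begin{thebibliography}{AKMSS}
\bibitem[An]{An} U. K. Anandavardhanan, \emph{Distinguished non-Archimedean representations}, arXiv:math/0412471.
\bibitem[AKT]{AKT} U. K. Anandavardhanan, A. Kable, R. Tandon, \emph{Distinguished representations and poles of twisted tensor $L$-functions}, Proc. Amer. Math. Soc. 132 (2004).
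\bibitem[AKMSS]{AKMSS} U. K. Anandavardhanan, R. Kurinczuk, N. Matringe, V. S\'echerre, S. Stevens, \emph{Galois self-dual cuspidal types and Asai local factors}, J. Eur. Math. Soc. 23 (2021).
\bibitem[AM]{AM} U. K. Anandavardhanan, N. Matringe, \emph{Distinction inside $L$-packets of $\SL(n)$}, arXiv:2010.05678.
\bibitem[AP1]{AP1} U. K. Anandavardhanan, D. Prasad, \emph{Distinguished representations for $\SL(2)$}, Math. Res. Lett. 10 (2003).
\bibitem[AP2]{AP2} U. K. Anandavardhanan, D. Prasad, \emph{Distinguished representations for $\SL(n)$}, Math. Res. Lett. 25 (2018).
\bibitem[Ca]{Ca} H. Carayol, \emph{Formes modulaires et repr\'esentations galoisiennes \`a valeurs dans un anneau local complet}, Contemp. Math. 165 (1994).
\bibitem[CHT]{CHT} L. Clozel, M. Harris, R. Taylor, \emph{Automorphy for some $l$-adic lifts of automorphic mod $l$ Galois representations}, Publ. Math. IH\'ES 108 (2008).
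\bibitem[Cu]{Cu} P. Cui, \emph{$\ell$-modular representations of $p$-adic groups $\SL_n(F)$: maximal simple $k$-types}, arXiv:2012.07492.
\bibitem[CLL]{CLL} P. Cui, T. Lanard, H. Lu, \emph{Modulo $\ell$ distinction problems}, arXiv:2203.14788.
\bibitem[D1]{D1} J.-F. Dat, \emph{Un cas simple de correspondance de Jacquet--Langlands modulo $\ell$}, Proc. London Math. Soc. 104 (2012).
\bibitem[D2]{D2} J.-F. Dat, \emph{Th\'eorie de Lubin--Tate non ab\'elienne $\ell$-enti\`ere}, Duke Math. J. 161 (2012).
\bibitem[Fl]{Fl} Y. Flicker, \emph{On distinguished representations}, J. Reine Angew. Math. 418 (1991).
\bibitem[GR]{GR} W. T. Gan, A. Raghuram, \emph{Arithmeticity for periods of automorphic forms}, in Automorphic representations and $L$-functions, Tata Inst. Fund. Res., 2013.
\bibitem[GK]{GK} I. M. Gelfand, D. Kazhdan, \emph{Representations of the group $\GL(n,K)$ where $K$ is a local field}, in Lie groups and their representations, Halsted, 1975.
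\bibitem[Jo]{Jo} Y. Jo, \emph{Local exterior square and Asai $L$-functions for $\GL(n)$ in odd characteristic}, Pacific J. Math. 322 (2023).
\bibitem[Ka]{Ka} A. Kable, \emph{Asai $L$-functions and Jacquet's conjecture}, Amer. J. Math. 126 (2004).
\bibitem[KMS]{KMS} R. Kurinczuk, N. Matringe, V. S\'echerre, \emph{Cuspidal $\ell$-modular representations of $\GL_n(F)$ distinguished by a Galois involution, II}, arXiv:2604.01931.
\bibitem[MS]{MS} A. M\'inguez, V. S\'echerre, \emph{Repr\'esentations lisses modulo $\ell$ de $\GL_m(D)$}, Duke Math. J. 163 (2014).
\bibitem[Pr]{Pr} D. Prasad, \emph{A `relative' local Langlands correspondence}, arXiv:1512.04347.
\bibitem[Se]{Se} V. S\'echerre, \emph{Supercuspidal representations of $\GL_n(F)$ distinguished by a Galois involution}, Algebra Number Theory 13 (2019).
\bibitem[V1]{V1} M.-F. Vign\'eras, \emph{Repr\'esentations $l$-modulaires d'un groupe r\'eductif $p$-adique avec $l\neq p$}, Progr. Math. 137, Birkh\"auser, 1996.
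\bibitem[V2]{V2} M.-F. Vign\'eras, \emph{Induced $R$-representations of $p$-adic reductive groups}, Selecta Math. 4 (1998).
\bibitem[V3]{V3} M.-F. Vign\'eras, \emph{Correspondance de Langlands semi-simple pour $\GL(n,F)$ modulo $\ell\neq p$}, Invent. Math. 144 (2001).
\end{thebibliography}

\end{document}
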